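\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Dd}{\mathbb{D}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\grad}{\mathop{\mathrm{grad}}\nolimits}
\renewcommand{\Re}{\mathop{\mathrm{Re}}\nolimits}
\renewcommand{\Im}{\mathop{\mathrm{Im}}\nolimits}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The Milnor fibrations of a meromorphic germ]{A pencil joining the Milnor fibrations of a meromorphic germ}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Bodin, Pichon and Seade which identifies the truncated Milnor tube of an (i)-tame meromorphic germ $f/g$ with a part of a small sphere. The tube and the sphere belong to one pencil of real hypersurfaces, and Ehresmann's argument shows at once that they fibre over the circle and that the two fibrations are isomorphic. An example shows that (i)-tameness cannot be omitted.
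\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A holomorphic germ $f:(\Cc^n,0)\to(\Cc,0)$ gives two fibrations over the circle. One is $f/|f|$, on a small sphere with the link of $f$ removed \cite{Mi}. The other is $f$ itself, on a tube $\{|f|=\delta\}$ inside that sphere \cite{Le}. They are classically compared by means of Milnor's vector field, which pushes the tube out to the sphere and keeps the argument of $f$ fixed. The same method has since been used for real analytic maps, see for instance \cite{ART, CM, Ok}.

For a meromorphic germ $F=f/g$, fibrations on tubes were introduced by S.~M.~Gusein-Zade, I.~Luengo and A.~Melle-Hern\'andez \cite{GLM}. The map $F/|F|$ on spheres was studied by A.~Bodin and A.~Pichon \cite{BP}, following A.~N\'emethi and A.~Zaharia \cite{NZ}. Two new difficulties arise in comparing them. The tube accumulates at the origin, so a second, smaller ball has to be removed from it. Moreover, when $n\geq3$, what remains is still not compact, because $F$ is undefined along $\{f=g=0\}$.

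The comparison was made by A.~Bodin, A.~Pichon and J.~Seade \cite{BPS} under a hypothesis called (i)-tameness; see also the survey \cite{Se}. Their proof, the only one we know of, follows Milnor's method. The inner boundary of the tube must reach the sphere exactly when $|F|$ takes a given value, so the vector field is given a prescribed radial speed. It is built separately on four open sets, and the trajectories leaving the inner boundary are then computed. The local triviality of the two maps is treated as a separate matter.

\bigskip

In this article we regard the tube and the sphere as the two extreme members of the pencil of real hypersurfaces
$$\big(|F(z)|/\delta\big)^{\alpha}\,\big(\|z\|/\epsilon\big)^{\beta}=1,\qquad \alpha,\beta\geq0,\quad(\alpha,\beta)\neq(0,0).$$
The theorem then reduces to the linear independence of at most four differentials. Ehresmann's argument \cite{Eh} gives the two fibrations together with the isomorphism between them, with no speed to adjust and no trajectory to compute. The second simplification is Lemma \ref{lem:empty}: (i)-tameness is defined by an inclusion of two sets, and the smaller one turns out to be empty. This removes the distinction of cases near $\{f=g=0\}$.

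Some ingredients come from earlier work. Lemma \ref{lem:arg}(a) is Milnor's \cite[Lemmas 4.3 and 4.4]{Mi}, as adapted in \cite{NZ, BP}; we include its proof. From \cite{BPS} we take two ideas: to join the boundaries along a path in the $(|F|,\|z\|)$-plane which avoids the points of non-transversality, and to use the levels of $|f|^2+|g|^2$ to stay away from $\{f=g=0\}$. We use no result of these papers. Apart from elementary facts on flows and complex analytic sets, we quote only the curve selection lemma.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Atypical values and (i)-tameness}

We recall the definitions of \cite{BP, BPS}. Let $f,g$ be holomorphic on a neighbourhood $U$ of $0\in\Cc^n$, $n\geq2$, vanishing at $0$ and without common factor. We put
$$F=f/g,\qquad I=\{f=g=0\},\qquad \gamma=|f|^2+|g|^2 .$$
The map $F$ is defined on $U\setminus I$, and sets described by conditions on $F$ are subsets of $U\setminus I$. The ball $\Bb_\epsilon\subset\Cc^n$ and the disc $\Dd_r\subset\Cc$ are closed and centred at $0$; their boundaries are $\Ss_\epsilon$ and $\Ss^1_r$. A statement made for $0<\eta\ll\epsilon'\ll\delta\ll\epsilon\ll1$ is meant to hold as soon as each constant is small enough in terms of those to its right.

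We write $\langle v,w\rangle=\sum v_j\bar w_j$. The gradient of a holomorphic function is defined by $dF(v)=\langle v,\grad F\rangle$, and that of a real function by $d\gamma(v)=\Re\langle v,\grad_\Rr\gamma\rangle$. Let
\begin{align*}
M(F)&=\{z\in U\setminus I \mid \grad F(z)\in\Cc z\},\\
N(F)&=\{z\in U\setminus I \mid \grad_\Rr\gamma(z)\in\Cc z+\Cc\grad F(z)\}.
\end{align*}

\begin{definition}
The \emph{bifurcation set} $B\subset\Cc P^1$, or set of atypical values, consists of the limits of $F$ along sequences of points of $M(F)$ tending to $0$. The germ $F$ is \emph{semitame} if $B\subset\{0,\infty\}$.
\end{definition}

Fix $r>0$ and set
$$X=X(\epsilon,\delta,\epsilon')=\{z \mid \epsilon'\leq\|z\|\leq\epsilon,\ \delta\leq|F(z)|\leq r\}.$$

\begin{definition}
The germ $F$ is \emph{(i)-tame} if $n=2$, or if
\begin{equation}\label{eq:tame}
N(F)\cap X\cap\{\gamma\leq\eta^2\}\subset M(F)
\end{equation}
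for $0<\eta\ll\epsilon'\ll\delta\ll\epsilon\ll1$.
\end{definition}

In \cite{BPS} this is phrased as the existence of sufficiently small constants. It comes to the same thing. Indeed \eqref{eq:tame} persists when $\epsilon,\eta$ decrease and when $\delta,\epsilon'$ increase, so it holds for all small constants once they can be chosen, one after the other, as small as required. We shall apply it to one quadruple only.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The results}

The following is the main theorem of \cite[Section 5]{BPS}. We make the local triviality of both maps a part of the conclusion.

\begin{theorem}\label{th:main}
Let $r>0$ satisfy $B\cap\Dd_r\subset\{0\}$, and let $F=f/g$ be (i)-tame. For $0<\epsilon'\ll\delta\ll\epsilon\ll1$ and $W=\Dd_r\setminus\mathring{\Dd}_\delta$, the maps
$$\check\phi_0=F:\ F^{-1}(\Ss^1_\delta)\cap(\Bb_\epsilon\setminus\mathring{\Bb}_{\epsilon'})\longrightarrow\Ss^1_\delta$$
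and
$$\Phi_W=\frac{F}{|F|}:\ \big(\Ss_\epsilon\setminus\{fg=0\}\big)\cap F^{-1}(W)\longrightarrow\Ss^1$$
are $C^\infty$ locally trivial fibrations, and there is a diffeomorphism $\Theta$ between their total spaces such that $\Phi_W\circ\Theta=\check\phi_0/\delta$. It carries the part $\{\|z\|=\epsilon'\}$ of the boundary of the first onto the part $\{|F|=r\}$ of the boundary of the second.
\end{theorem}

The last assertion gives the gluing description of \cite{BPS}.

\begin{corollary}
Suppose that $F$ is semitame and that $F$ and $1/F$ are (i)-tame for $r=1$. For $0<\epsilon'\ll\delta\ll\epsilon\ll1$, the set $\Ss_\epsilon\cap\{\delta\leq|F|\leq1/\delta\}$ is obtained by gluing the tubes $\{|F|=\delta\}$ and $\{|F|=1/\delta\}$ of $\Bb_\epsilon\setminus\mathring{\Bb}_{\epsilon'}$ along their intersections with $\Ss_{\epsilon'}$. All the identifications preserve $F/|F|$.
\end{corollary}

\begin{proof}
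The theorem, applied to $F$ and to $1/F$ with the same constants, identifies the two tubes with the parts $|F|\leq1$ and $|F|\geq1$ of this set. It sends both inner boundaries onto $\Ss_\epsilon\cap\{|F|=1\}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two preliminary lemmas}

In this section and the next we assume the hypotheses of Theorem \ref{th:main}. Put $M=M(F)\cap\{0<|F|\leq r\}$. Since $\Dd_r$ is compact, the hypothesis on $B$ says that
\begin{equation}\label{eq:B}
F(z)\to0\quad\text{as $z\to0$ in $M$.}
\end{equation}
Let $\kappa=F^{-1}\cdot\sum_j z_j\,\partial F/\partial z_j$ be the value of $d\log F$ on the radial vector $z$. At a point $z\in M$ the form $d\log F$ is a multiple of $\langle\,\cdot\,,z\rangle$, so
\begin{equation}\label{eq:kappa}
d\log F(v)=\kappa(z)\,\frac{\langle v,z\rangle}{\|z\|^2}\qquad(v\in\Cc^n).
\end{equation}

We use the curve selection lemma in the following form (\cite{Lo}; see \cite[\S3]{Mi} for the algebraic case). \emph{If $x$ is in the closure of a semianalytic set $A$, there is a real analytic arc $c:[0,t_0)\to\overline A$ with $c(0)=x$ and $c(t)\in A$ for $t>0$.}

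\begin{lemma}\label{lem:arg}
For $0<\epsilon\ll1$:
\begin{enumerate}
\item[(a)] $|F|\leq r/2$ and $|\Im\kappa|<\Re\kappa$ on $M\cap\Bb_\epsilon$; in particular $dF\neq0$ there;
\item[(b)] $|F|$ has a positive lower bound on $M\cap\Ss_\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph of $F$ over $M$ is semianalytic in $U\times\Cc$: it is defined by $f=wg$, $g\neq0$, $0<|w|^2\leq r^2$ and the vanishing of the $2\times2$ minors of $(\bar z,\ g\,df-f\,dg)$. The inequality on $\kappa$ is also a semianalytic condition, since $|fg|^2\kappa$ is real analytic on $U$. Let $(p(t),w(t))$ be an analytic arc which lies in this graph for $t>0$ and has $w(0)=0$. If $k\geq1$ is the order of $w$, then by \eqref{eq:kappa}
\begin{equation}\label{eq:arc}
\kappa(p(t))\cdot\frac{\langle tp'(t),p(t)\rangle}{\|p(t)\|^2}=\frac{tw'(t)}{w(t)}\longrightarrow k\qquad(t\to0).
\end{equation}

(a) The first inequality follows from \eqref{eq:B}. If the second failed arbitrarily near $0$, then by \eqref{eq:B} and curve selection it would fail along such an arc with $p(0)=0$. The fraction on the left of \eqref{eq:arc} then tends to the order $m\geq1$ of $p$. So $\kappa(p(t))\to k/m>0$, a contradiction.

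(b) Otherwise there is such an arc with $\|p(t)\|=\epsilon$. The same fraction is now purely imaginary. By (a), the left side of \eqref{eq:arc} satisfies $|\Re|\leq|\Im|$, so it cannot tend to $k$.
\end{proof}

\begin{lemma}\label{lem:empty}
For $0<\eta\ll\epsilon'\ll\delta\ll\epsilon\ll1$, the set $N(F)\cap X\cap\{\gamma\leq\eta^2\}$ is empty.
\end{lemma}

\begin{proof}
If $n=2$, then $I\cap\Bb_\epsilon=\{0\}$, so $\gamma$ has a positive lower bound on $X$. Let $n\geq3$, and consider the complex analytic set $\Sigma=\{df\wedge dg=0\}$. Let $C$ be the union of those irreducible components of its germ at $0$ which are curves not contained in $I$. In a small ball $\Bb_\epsilon$ we have $C\cap I\subset\{0\}$, and $\Sigma$ has dimension at least $2$ at each of its points outside $C\cup I$. In particular $\gamma$ has a positive lower bound on the compact set $C\cap(\Bb_\epsilon\setminus\mathring{\Bb}_{\epsilon'})$.

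Choose $\eta_1$ so that \eqref{eq:tame} holds for the set $V=X(2\epsilon,\delta/2,\epsilon'/2)\cap\{\gamma\leq\eta_1^2\}$. It suffices to show that every $z_0\in N(F)\cap X$ with $\gamma(z_0)<\eta_1^2$ lies on $C$.

By \eqref{eq:tame} we have $z_0\in M$. So, by Lemma \ref{lem:arg}(a), $z_0$ is interior to $V$ and $\grad F(z_0)$ is a non-zero multiple of $z_0$. Since $z_0\in N(F)$, this gives $\grad_\Rr\gamma(z_0)\in\Cc\grad F(z_0)$. Now $df\wedge dg=g\,dF\wedge dg$, and $\gamma=|g|^2(1+|F|^2)$ yields
$$\grad_\Rr\gamma=2(1+|F|^2)\,g\grad g+2|g|^2F\grad F.$$
Hence, near $z_0$, the set $\Sigma$ is exactly the set where $\grad_\Rr\gamma\in\Cc\grad F$. Thus $z_0\in\Sigma$, and near $z_0$ we have $\Sigma\subset N(F)\subset M$.

It follows that on the regular part of $\Sigma$ near $z_0$ the map
$$z\longmapsto[z]=[\grad F(z)]\in\Cc P^{n-1}$$
is both holomorphic and antiholomorphic. It is therefore locally constant, and this regular part is locally contained in a line. So $\Sigma$ has dimension at most $1$ at $z_0$, and $z_0\in C$.
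\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the theorem}

\noindent\textbf{First step: the pencil and the constants.}
On $\Omega=\{z\in U\mid f(z)g(z)\neq0\}$ consider the functions
$$\theta=\arg F,\qquad a=\frac{\log(|F|/\delta)}{\log(r/\delta)},\qquad b=\frac{\log(\epsilon/\|z\|)}{\log(\epsilon/\epsilon')},$$
where $\theta$ takes its values in $\Rr/2\pi\mathbb Z$. Then $X=\{0\leq a,b\leq1\}$. Put
$$u=a+b,\qquad h_s=(1-s)a-sb,$$
and, for $0\leq s\leq1$,
$$Y_s=\{z\in\Omega\mid h_s(z)=0,\ 0\leq u(z)\leq1\}.$$
On $Y_s$ we have $(a,b)=(su,(1-s)u)$, so $Y_s\subset X$. The total space of $\check\phi_0$ is $Y_0$, and that of $\Phi_W$ is $Y_1$.

We take the constants small enough for both lemmas to apply and for
\begin{equation}\label{eq:avoid}
0<u<1\quad\text{on } M\cap X
\end{equation}
to hold. This is possible. A point of $X$ with $u=0$ has $\|z\|=\epsilon$ and $|F|=\delta$, so it is not in $M$ when $\delta$ is small, by Lemma \ref{lem:arg}(b). Once $\delta$ is fixed, \eqref{eq:B} gives $c>0$ such that $\|z\|\geq c$ on $M\cap\{|F|\geq\delta\}$. By Lemma \ref{lem:arg}(a), on $M\cap X$ we then have
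$$u\leq1-\frac{\log2}{\log(r/\delta)}+\frac{\log(\epsilon/c)}{\log(\epsilon/\epsilon')},$$
which is less than $1$ when $\epsilon'$ is small.

\bigskip

\noindent\textbf{Second step: transversality.}
We claim that at each $z\in Y_s$ the functions in the following list have linearly independent differentials:
\begin{equation}\label{eq:list}
h_s;\qquad\theta;\qquad u,\ \text{ if } u(z)\in\{0,1\};\qquad\gamma,\ \text{ if }\gamma(z)\leq\eta^2 .
\end{equation}
The real gradients of $a$, $b$ and $\theta$ lie in $\Cc z+\Cc\grad F(z)$. When $\gamma$ is in the list, its gradient does not lie there, by Lemma \ref{lem:empty}. So we may disregard $\gamma$.

If $z\notin M$, then $z$ and $\grad F(z)$ are independent over $\Cc$. Hence $da,db,d\theta$ are independent over $\Rr$. So are $dh_s,du,d\theta$, because $(a,b)\mapsto(h_s,u)$ has determinant $1$.

If $z\in M$, then $u$ is not in the list, by \eqref{eq:avoid}. The vector $v=z/\kappa(z)$ satisfies $d\log F(v)=1$, and $(d\log\|z\|)(v)=\Re(1/\kappa(z))>0$ by Lemma \ref{lem:arg}(a). Thus $da(v)>0>db(v)$, and
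$$dh_s(v)>0,\qquad d\theta(v)=0,\qquad d\theta(iv)=1.$$
This proves the claim. In particular $Y_s$ is a smooth manifold, whose boundary is given by $u\in\{0,1\}$.

\bigskip

\noindent\textbf{Third step: Ehresmann's argument.}
The rest is standard; we give the details because $Y_s$ need not be compact. Let $h(z,s)=h_s(z)$ and
$$Y=\{(z,s)\mid 0\leq s\leq1,\ z\in Y_s\}\subset\Omega\times\Rr.$$
Near each point of $Y$, the function $s$ and the functions \eqref{eq:list}, with $h$ in place of $h_s$, form part of a coordinate system of $\Omega\times\Rr$. Shrink the chart so that it misses $\{u\in\{0,1\}\}$ if $u$ is not in the list, and misses $\{\gamma\leq\eta^2\}$ if $\gamma$ is not. Patching the coordinate fields $\partial/\partial\theta$ and $\partial/\partial s$ with a partition of unity, we obtain vector fields $\xi$ and $\zeta$ on a neighbourhood of $Y$ with
$$(d\theta,ds)(\xi)=(1,0),\qquad(d\theta,ds)(\zeta)=(0,1).$$
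Both annihilate $h$ everywhere, $u$ near $\{u\in\{0,1\}\}$, and $\gamma$ near $\{\gamma\leq\eta^2\}$.

Along a trajectory of either field through a point of $Y$, we therefore have $h=0$; the function $u$ is constant or stays in $(0,1)$; and $\gamma$ is constant or stays above $\eta^2$. So while $0\leq s\leq1$ the trajectory remains in $Y\cap\{\gamma\geq\gamma_0\}$ for some $\gamma_0>0$. This set is compact, since $\overline X\setminus X\subset I$. Hence the trajectory is defined, in both directions, for as long as $0\leq s\leq1$.

Thus $\xi$ defines a complete flow on each $Y_s$ which covers the rotations of the circle. It trivializes $F/|F|:Y_s\to\Ss^1$ over every proper open arc, so $\check\phi_0$ and $\Phi_W$ are locally trivial. The flow of $\zeta$ at time $1$ is a diffeomorphism $\Theta:Y_0\to Y_1$ which preserves $\theta$, that is, $\Phi_W\circ\Theta=\check\phi_0/\delta$. It also preserves the condition $u=1$, which means $\|z\|=\epsilon'$ on $Y_0$ and $|F|=r$ on $Y_1$. The theorem is proved. \qed

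%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An example}

We used (i)-tameness even to prove that $\Phi_W$ is locally trivial. The following example shows that some such hypothesis is needed. In coordinates $(x,y,t)$ on $\Cc^3$, let
$$G=1+t+\frac{x^2}{y},\qquad F=G^2=\frac{(y+yt+x^2)^2}{y^2}.$$

The germ $F$ is semitame. Indeed, where $y\neq0$, put $w=x/y$, so that $\grad G=(2\bar w,-\bar w^2,1)$. Suppose that $\grad G=\lambda\cdot(x,y,t)$. The third coordinate gives $\lambda\neq0$, and the second then gives $w\neq0$. The first gives $2\bar w=\lambda wy=-w\bar w^2$, that is $|w|^2=-2$, which is absurd. So $M(F)\subset\{fg=0\}$. As $\grad F$ vanishes at the points $(x,-x^2,0)$, $x\neq0$, we have $B\cap\Dd_r=\{0\}$ for every $r$.

Now let $\epsilon<1$ and $\delta<1<r$. The function $y$ does not vanish on the total space of $\Phi_W$. The fibre over $1$ contains the circle $\{x=t=0,\ |y|=\epsilon\}$, along which $y$ has winding number $1$. On the fibre over $-1$, the function $G$ is purely imaginary, so $q=x^2/y=G-1-t$ has negative real part. There $x\neq0$, and $y=x^2/q$ has even winding number along every loop. If $\Phi_W$ were locally trivial, homotopy lifting would deform the circle into the fibre over $-1$ without changing its winding number. Hence $\Phi_W$ is not locally trivial, and Theorem \ref{th:main} fails without (i)-tameness.

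The same argument applies to $F/|F|$ on the whole of $\Ss_\epsilon\setminus\{fg=0\}$. So in three variables semitameness alone does not make this map a fibration, and the statements \cite[Theorem 2.6]{BP} and \cite[Proposition 2]{BPS}, as they appear in the arXiv versions, need an additional hypothesis along $I$. The difficulty does not arise for $n=2$, where $I$ does not meet small spheres.

\end{document}
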